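\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\dist}{dist}
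\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sets of uniqueness on the ball]{Sets of uniqueness and zero sets for algebras on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two or more variables, the sets of uniqueness for the ball algebra form a
complete coanalytic family. Hence the criteria of Blaschke and of Fatou and Riesz
have no Borel analogue. This happens already among the subsets of one smooth arc
in the sphere, and among the subsequences of one sequence tending to a boundary
point. The same holds on every smoothly bounded domain, and for the closure of
the polynomial multipliers of the Drury--Arveson space. For the latter algebra
we characterize the zero sets, and we obtain the smallest zero set containing a
given set by a transfinite iteration whose length has no countable bound.
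\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the sets on which a non-zero function in the ball algebra
$A(\bB_d)$ can vanish. We treat at the same time the smaller algebra $\A_d$, the
closure of the polynomials in the multiplier algebra $\M_d$ of the
Drury--Arveson space. We prove that for $d\ge2$ no criterion of the classical
kind describes these sets, and for $\A_d$ we find what takes its place.

A set is a \emph{set of uniqueness} for an algebra of functions if the only
member of the algebra vanishing on it is $0$. A \emph{zero set} is the set of
common zeros of some family in the algebra. For the disc algebra both notions
are completely understood (see \cite{Hoffman}).

\begin{theorem}[Blaschke, Fatou, F.\ and M.\ Riesz]\label{T:disc}
A closed set $X\subset\ol{\bD}$ fails to be a set of uniqueness for $A(\bD)$ if
and only if $\sum_{z\in X\cap\bD}(1-|z|)<\infty$ and $X\cap\partial\bD$ has
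length zero. In that case $X$ is a zero set.
\end{theorem}

Parts of this picture survive in higher dimensions. The closed subsets of the
sphere $\bS_d$ which are zero sets of single functions in $A(\bB_d)$ are the
totally null ones, and by the Henkin--Skoda theorem a Blaschke condition
describes the zero varieties of the Nevanlinna class \cite[Chapters 10 and
17]{Rudin}. Curves of finite area in $\bB_2$ are cut out by bounded functions
\cite{Berndtsson}. On the other side, subsets of $\bS_d$ of positive measure are
sets of uniqueness, and so are generic submanifolds \cite{Pinchuk}; see also
\cite{MN}. None of these results is a full analogue of Theorem \ref{T:disc}.

Such an analogue is needed in the theory of ideals. Hedenmalm \cite{Hed} for
$A(\bB_d)$, and Clou\^atre and Davidson \cite{CD18} for $\A_d$, showed that a
closed ideal is determined by its weak-$*$ closure and its zero set. Write
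$\I(X)$ for the ideal of functions vanishing on $X$, so that its zero set
$Z(\I(X))$ is the smallest zero set containing $X$. In \cite[Theorem 5.9]{CD18}
this set is identified when $X$ is the boundary part of a zero set. The case of
an arbitrary $X\subset\bS_d$ is left there as a problem which appears to be much
harder. It includes the uniqueness problem, since $X$ is a set of uniqueness
exactly when $Z(\I(X))=\ol{\bB_d}$.

Our model is the negative solution of the characterization problem for
trigonometric series (\cite{Kaufman}; see \cite{KL}).

\begin{theorem}[Kaufman, Solovay]
The closed sets of uniqueness for trigonometric series form a complete
coanalytic family of compact subsets of the circle.
\end{theorem}

A condition built from sums, integrals, capacities or other Borel functions of a
set by countably many operations defines a Borel family. A condition asserting
the existence of a witness with a Borel property, such as a measure carried by
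the set, defines an analytic family. A complete coanalytic family is neither
Borel nor analytic, so no condition of either kind describes it.

Here is an outline. Section \ref{S:prelim} collects the background. In Section
\ref{S:hyper} we construct multipliers of norm nearly one which vanish on
connected hypersurfaces running along a prescribed continuum in the boundary. In
Section \ref{S:unique} we use them to prove our main result.

\begin{theorem}\label{T:main}
Let $d\ge2$. There are points $\lambda_n=(1-\frac1n,w_n)\in\bB_d$, with
$w_n=O(n^{-m})$ for every $m$, and an embedded $C^\infty$ arc
$\Gamma\subset\bS_d$, such that for each of the algebras $A(\bB_d)$ and $\A_d$
the following families are complete coanalytic:
\begin{enumerate}
\item the sets $N\subset\bN$ for which $\{\lambda_n:n\in N\}$ is a set of
uniqueness;
\item the compact subsets of $\Gamma$ which are sets of uniqueness.
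\end{enumerate}
\end{theorem}

For the points $1-1/n$ of the disc, the condition in (i) is simply
$\sum_{n\in N}1/n=\infty$. For $H^\infty(\bB_d)$, $H^p(\bB_d)$ or $\M_d$, a normal
families argument shows that the family in (i) is a $G_\delta$. So the
phenomenon needs both several variables and continuity at the boundary. It does
not need the symmetry of the ball. Let $A(\Omega)$ be the algebra of continuous
functions on $\ol\Omega$ which are holomorphic on $\Omega$.

\begin{theorem}\label{T:domain}
Let $\Omega\subset\bC^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary.
There are a sequence $(\lambda_n)$ in $\Omega$ converging to a boundary point
and an embedded $C^\infty$ arc $\Gamma\subset\partial\Omega$ such that the
families {\rm(i)} and {\rm(ii)} for $A(\Omega)$ are complete coanalytic.
\end{theorem}

The reason is that zeros spread in two ways: along a connected hypersurface by
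analyticity, and to limit points by continuity. A sequence of hypersurfaces can
accumulate on the boundary of another one, so the two processes feed each other.
We arrange countably many hypersurfaces so that the spreading follows a tree,
and we show that it reaches the whole domain only when the tree forces it to.

In Section \ref{S:zero} we show that for $\A_d$ a transfinite spreading process
always produces the smallest zero set. Let $X\subset\ol{\bB_d}$ be compact. Say
that a relatively open set $U\subset\ol{\bB_d}$ is \emph{separated from $X$} if
there is a constant $C$ such that for every $\ep>0$ some polynomial $q$ satisfies
\[
 \|q\|_{\M_d}\le C,\qquad |q|\ge1\text{ on }U,\qquad |q|<\ep\text{ on }X.
\]
No convergence of these polynomials is required. Let $X'$ be the complement in
$\ol{\bB_d}$ of the union of all such $U$. Put $X^{(0)}=X$ and
$X^{(\alpha+1)}=(X^{(\alpha)})'$, and at limit ordinals take the closure of the
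union of the earlier sets.

\begin{theorem}\label{T:zero}
Let $d\ge2$ and let $X\subset\ol{\bB_d}$ be compact.
\begin{enumerate}
\item $X$ is a zero set for $\A_d$ if and only if $X'=X$. The zero sets for
$\A_d$ form a Borel family.
\item The smallest zero set for $\A_d$ containing $X$ equals $X^{(\alpha)}$ for
some countable ordinal $\alpha$.
\item For every countable ordinal $\alpha$ there is a compact set of uniqueness
$K\subset\Gamma$ for $\A_d$ with $K^{(\alpha)}\ne\ol{\bB_d}$.
\end{enumerate}
\end{theorem}

\section{Background and preliminaries}\label{S:prelim}

Throughout, $d\ge2$ and $\bN=\{1,2,\dots\}$. We write
$z=(z_1,z')=(z_1,z_2,z'')$, where $z''$ is absent if $d=2$.

The Drury--Arveson space $H^2_d$ has reproducing kernel $(1-\ip{z,w})^{-1}$ on
$\bB_d$. For each integer $m$ with $2m-d>-1$ we have
\begin{equation}\label{E:norm}
 \|f\|^2_{H^2_d}\asymp\sum_{|\alpha|\le m}\int_{\bB_d}|\partial^\alpha f|^2
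 (1-|z|^2)^{2m-d}\,dv,
\end{equation}
where $dv$ is volume measure (see \cite{CSW,Hartz}). A multiplier $\phi$ is
identified with its multiplication operator $M_\phi$. This gives $\M_d$ its norm
and its weak-$*$ topology, with predual $\M_{d*}$.

A measure on $\bS_d$ is \emph{$\A_d$-Henkin} if integration against it extends
from $\A_d$ to an element of $\M_{d*}$. It is \emph{$\A_d$-totally singular} if
it is singular to all $\A_d$-Henkin measures. Let $\TS(K)$ be the space of
$\A_d$-totally singular measures concentrated on $K$. The next two theorems are
used only in Section \ref{S:zero}. The first is from \cite{CD16}; see
\cite[Section 2]{CD18}.

\begin{theorem}\label{T:dual}
We have $\A_d^*=\M_{d*}\oplus_1\TS(\bS_d)$ isometrically. Each measure on $\bS_d$
is the sum of an $\A_d$-Henkin measure and an $\A_d$-totally singular one, and
point masses on $\bS_d$ are $\A_d$-totally singular.
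\end{theorem}

\begin{theorem}\label{T:tools}
The following statements hold.
\begin{enumerate}
\item {\rm(Arveson \cite{Arv})} The $C^*$-algebra $\mathfrak T$ generated by
$\A_d$ contains the compact operators. They form the kernel of a surjective
$*$-homomorphism $\pi:\mathfrak T\to C(\bS_d)$ with $\pi(M_\phi)=\phi|_{\bS_d}$
for $\phi\in\A_d$.
\item {\rm(Davidson--Pitts \cite{DP}; see \cite[Section 2.2]{CT})} Let
$\W\subset\M_d$ be a weak-$*$ closed ideal and let $P$ be the projection onto
$(\W H^2_d)^\perp$. Then $\dist(\phi,\W)=\|PM_\phi P\|$ for all $\phi\in\M_d$.
\item {\rm(Costea--Sawyer--Wick \cite{CSW})} If $\phi_1,\phi_2\in\M_d$ and
$|\phi_1|+|\phi_2|$ is bounded away from zero on $\bB_d$, then
$\phi_1\M_d+\phi_2\M_d=\M_d$.
\end{enumerate}
\end{theorem}

For descriptive set theory we refer to \cite{Kechris}. The compact subsets of a
compact metric space $Y$ form a compact space $\K(Y)$ in the Hausdorff metric,
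and the subsets of a countable set carry the product topology. A subset of a
Polish space is \emph{analytic} if it is a projection of a Borel set, and
\emph{coanalytic} if its complement is analytic. A coanalytic set is
\emph{complete} if every coanalytic subset of a zero-dimensional Polish space is
its preimage under a continuous map. Let $\T$ be the set of finite sequences in
$\bN$. A \emph{tree} is a non-empty subset of $\T$ closed under initial
segments, and it is \emph{well founded} if it has no infinite branch. The well
founded trees form a complete coanalytic set \cite[Theorem 27.1]{Kechris}.

Up to the end of Section \ref{S:unique} we work in two settings at once.
\begin{itemize}
\item[(A)] $\Omega$ is a bounded domain with $C^\infty$ boundary,
$\A=A(\Omega)$, $\M=H^\infty(\Omega)$, and $\|\cdot\|$ is the supremum norm.
\item[(B)] $\Omega=\bB_d$, $\A=\A_d$, $\M=\M_d$, and $\|\cdot\|$ is the
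multiplier norm.
\end{itemize}
In both, $\A$ is a separable closed subalgebra of $\M$ contained in $A(\Omega)$,
and closed balls of $\M$ are closed under pointwise convergence on $\Omega$.

Take a point of $\ol\Omega$ farthest from the origin. After a dilation and a
unitary map we may assume that $\Omega\subset\bB_d$ and that
$p=(1,0,\dots,0)\in\partial\Omega$. Near $p$ the domain is given by
$\re z_1<g(\im z_1,z')$, where $g(0)=1$, $dg(0)=0$ and the Hessian of $g$ is
negative definite. We parametrize the boundary near $p$ by
\[
 \Xi(\theta,z')=(g(\theta,z')+i\theta,\,z').
\]
Let $\nu(\zeta)$ be the outer unit normal at $\zeta\in\partial\Omega$, and put
$\ell_\zeta(z)=\ip{\zeta-z,\nu(\zeta)}$. Thus $\ell_p(z)=1-z_1$. There are
$c,r_0>0$ such that $\Omega\cap B(p,2r_0)$ is convex and, with
$\Sigma=\partial\Omega\cap B(p,r_0)$,
\begin{equation}\label{E:convex}
 \re\ell_\zeta(z)\ge c|z-\zeta|^2,\qquad \zeta\in\Sigma,\ z\in\ol\Omega.
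\end{equation}
For $z$ near $p$ this comes from the Hessian of $g$. For the other $z$ it holds
by continuity, since $\re\ell_p>0$ on $\ol\Omega\setminus\{p\}$.

If $\zeta\in\Sigma$ and $R$ is a rational function with $|R|\le1$ on the closed
right half-plane, then
\begin{equation}\label{E:vN}
 R(\ell_\zeta)\in\A\qquad\text{and}\qquad\|R(\ell_\zeta)\|\le1.
\end{equation}
In setting (B) this is von Neumann's inequality for the contraction
$M_{\ip{z,\zeta}}$.

By \eqref{E:convex}, $\Sigma$ is strictly pseudoconvex, so its complex tangent
spaces form a bracket generating distribution. The Chow--Rashevskii theorem
\cite[Chapter 2]{Montgomery} then joins any two points of a connected open subset
of $\Sigma$, within that subset, by a \emph{complex tangential path}. By this we
mean a finite concatenation of smooth unit speed arcs $\gamma$ with
$\ip{\gamma',\nu(\gamma)}=0$.

We also use the following consequence of Rad\'o's theorem. Suppose that a
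holomorphic function on a domain in a complex manifold tends to zero along an
open piece of a smooth hypersurface bounding the domain on one side. Then the
function is identically zero, as one sees by extending it by zero across that
piece.

For a compact set $L\subset\ol\Omega$ and $f$ holomorphic near $L$, put
\[
 |f|_L=\sum_{|\alpha|\le d}\frac1{\alpha!}\sup_L|\partial^\alpha f|.
\]
This seminorm is submultiplicative, so
\begin{equation}\label{E:prod}
 \Big|1-\prod_jf_j\Big|_L\le\exp\Big(\sum_j|1-f_j|_L\Big)-1.
\end{equation}
The next lemma turns such local estimates into estimates in norm.

\begin{lemma}\label{L:local}
Let $Q\subset\partial\Omega$ be compact. Let $(\psi_j)$ be a bounded sequence in
$\M$ of functions holomorphic near $\ol\Omega$, such that $|\psi_j|_L\to0$ for
every compact $L\subset\ol\Omega\setminus Q$. Then $\|\phi\psi_j\|\to0$ for
every $\phi\in\A$ vanishing on $Q$.
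\end{lemma}

\begin{proof}
This is clear in setting (A). In setting (B), assume that $\|\psi_j\|\le1$. Let
$x_j\in H^2_d$ be arbitrary unit vectors and put $y_j=\psi_jx_j$. We must show
that $\phi y_j\to0$ in $H^2_d$. Let $d\mu=(1-|z|^2)^d\,dv$. By Leibniz' rule and
\eqref{E:norm} with $m=d$,
\[
 \int_L|\partial^\alpha y_j|^2\,d\mu\to0
\]
for $|\alpha|\le d$ and compact $L\subset\ol{\bB_d}\setminus Q$. If
$|\alpha|<d$, then \eqref{E:norm} with $m=d-1$ shows that the integral over
$\{1-|z|^2<\rho\}$ is $O(\rho^2)$ uniformly in $j$. Hence
$\partial^\alpha y_j\to0$ in $L^2(\mu)$ for $|\alpha|<d$.

Let $q$ be a polynomial and expand $\partial^\alpha(qy_j)$ for $|\alpha|\le d$.
Only the terms $q\,\partial^\alpha y_j$ with $|\alpha|=d$ contribute in the
limit, and they do so only on arbitrarily small neighbourhoods of $Q$. Therefore
\[
 \limsup_j\|qy_j\|_{H^2_d}\le C_d\max_Q|q|\le C_d\|\phi-q\|,
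\]
where $C_d$ depends only on $d$. Thus
$\limsup_j\|\phi y_j\|_{H^2_d}\le(1+C_d)\|\phi-q\|$, and the right side can be
made arbitrarily small.
\end{proof}

\section{Hypersurfaces near the boundary}\label{S:hyper}

A complex hyperplane at depth $\delta$ below the boundary cuts out a slice of
width about $\sqrt\delta$, and a factor vanishing on it differs from $1$ by
$O(\delta)$ at a fixed distance. So a chain of overlapping slices can have a
fixed length while the product of its factors stays close to $1$ away from the
chain. We then make the chain irreducible by the classical device of smoothing
normal crossings.

\begin{proposition}\label{P:thin}
Let $Q\subset\Sigma$ be a compact connected set containing $p$, let $\ep>0$ and
let $k\ge2$ be an integer. There are a function $b\in\A$, holomorphic near
$\ol\Omega$, and a connected component $V$ of
$\{z\in\Omega:b(z)=0,\ db(z)\ne0\}$ with the following properties.
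\begin{enumerate}
\item $\|b\|<1+\ep$ and $|1-b|_L<\ep$, where
$L=\{z\in\ol\Omega:\dist(z,Q)\ge\ep\}$.
\item In a neighbourhood of $p$ in $\bC^d$, the zero set of $b$ is a holomorphic
graph $z_2=\varphi(z_1,z'')$ with $\varphi=O(|1-z_1|^k)$. The points of this
graph which lie in $\Omega$ and are close to $p$ belong to $V$.
\item Every point of $Q$ is at distance less than $\ep$ from $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the first factor.} For $\tau>0$ let
\[
 \beta_0(z)=\Big(\frac{1-z_1}{1-z_1+\tau}\Big)^k-\tau z_2.
\]
By \eqref{E:vN}, $\|\beta_0\|\le1+\tau$. Since $z_1\ne1$ on $L$, we can fix
$\tau<\ep$ so small that $|1-\beta_0|_L<\ep$. The zero set of $\beta_0$ is a
graph over $(z_1,z'')$. Let $y(x)$ be its point over $(x,0)$. Then
$y(x)=(x,0,0)+O((1-x)^k)$, so $y(x)\in\Omega$ for all real $x<1$ close to $1$.
Let $Y_0$ be the component of $\{z\in\Omega:\beta_0(z)=0\}$ containing these
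points.

\emph{Step 2: a chain of slices.} Consider the component of
$\{\zeta\in\Sigma:\dist(\zeta,Q)<\ep/2\}$ which contains $Q$. Choose in it a
non-constant complex tangential path which starts at $p$ and passes within
$\ep/2$ of every point of $Q$. For small $h>0$, cut the smooth pieces of the
path into arcs of length between $h/2$ and $h$. Let
$\zeta_1=p,\zeta_2,\dots,\zeta_m$ be their endpoints in order, so that
$m=O(1/h)$. Write $\nu_j=\nu(\zeta_j)$ and $\ell_j=\ell_{\zeta_j}$, and put
\[
 \delta=h^{3/2},\qquad \Delta=\{w\in\bC:|w-\delta|<h^2\}.
\]
For $\delta_1,\dots,\delta_m\in\Delta$, to be chosen in Step 3, let
\[
 \beta_j=\frac{\ell_j-\delta_j}{\ell_j+\ol{\delta_j}},\qquad
 Y_j=\{z\in\Omega:\ell_j(z)=\delta_j\},\qquad F=\beta_1\cdots\beta_m.
\]
The constants below do not depend on $h$, on $j$ or on these choices.

By \eqref{E:vN}, $\|F\|\le1$. On $L$ we have $\re\ell_j\ge c\ep^2/4$, so
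$|1-\beta_j|_L=O(\delta)$, and \eqref{E:prod} gives $|1-F|_L=O(h^{1/2})$. By
\eqref{E:convex}, $Y_j$ lies within $(2\delta/c)^{1/2}$ of $\zeta_j$. For small
$h$ it is therefore contained in $B(p,2r_0)$, and so it is convex.

We claim that for small $h$ and $1\le j\le m$,
\begin{equation}\label{E:cross}
 \text{$\ell_j|_{Y_{j-1}}$ takes the value $\delta$ and has no critical point.}
\end{equation}
For $j=1$ this holds because $\ell_1=1-z_1$, the manifold $Y_0$ is a graph over
$(z_1,z'')$, and $y(1-\delta)\in Y_0$. Let $j\ge2$. Let $l$ be the length of the
arc from $\zeta_{j-1}$ to $\zeta_j$ and let $v$ be its initial unit tangent.
Then
\[
 \zeta_j-\zeta_{j-1}=lv+O(h^2),\qquad \nu_j-\nu_{j-1}=O(h),\qquad
 \ip{v,\nu_{j-1}}=0.
\]
Adding two instances of \eqref{E:convex} gives
\[
 \re\ip{\zeta_j-\zeta_{j-1},\nu_j-\nu_{j-1}}\ge2c|\zeta_j-\zeta_{j-1}|^2,
\]
whence $|\ip{v,\nu_j}|\ge ch/2$ for small $h$. On the complex line
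$z(s)=\zeta_{j-1}-\delta_{j-1}\nu_{j-1}+sv$ we have
\[
 \ell_{j-1}(z(s))=\delta_{j-1},\qquad
 \ell_j(z(s))=\delta+O(h^2)-s\ip{v,\nu_j},
\]
where the error term does not depend on $s$. So the affine function $\ell_j$ is
not constant on the line, and it equals $\delta$ for some $s=O(h)$. For this $s$
the signed distance from $z(s)$ to $\partial\Omega$ is
\[
 \re\ip{z(s)-\zeta_{j-1},\nu_{j-1}}+O(h^2)=-h^{3/2}+O(h^2)<0.
\]
Thus $z(s)\in Y_{j-1}$, which proves \eqref{E:cross}. Fix $h$ so small that, in
addition,
\begin{equation}\label{E:h}
 |1-\beta_0F|_L<\ep\qquad\text{and}\qquad h+(2\delta/c)^{1/2}<\ep/4.
\end{equation}

\emph{Step 3: general position.} We choose the $\delta_j$ and points
$a_j\in Y_{j-1}\cap Y_j$ so that $F(p)\ne0$ and so that $\beta_{j-1}$ and
$\beta_j$ are the only factors vanishing at $a_j$. Suppose this has been arranged
for the factors and points of index less than $j$. None of
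$\beta_0,\dots,\beta_{j-2}$ vanishes identically on the connected manifold
$Y_{j-1}$. Indeed, all but the last are non-zero at $a_{j-1}$, and there $Y_{j-2}$
crosses $Y_{j-1}$ transversally by \eqref{E:cross}. Again by \eqref{E:cross}, the
open subset $Y_{j-1}\cap\ell_j^{-1}(\Delta)$ of $Y_{j-1}$ is non-empty, and the
level sets of $\ell_j$ are nowhere dense in it. Pick $a_j$ in this subset, off
the zeros of $\beta_0,\dots,\beta_{j-2}$, with
\[
 \ell_j(a_j)\notin\{\ell_j(p),\ell_j(a_1),\dots,\ell_j(a_{j-1})\},
\]
and put $\delta_j=\ell_j(a_j)$. This completes the induction.

Let $Y_j^\circ$ be the set of points of $Y_j$ at which no factor other than
$\beta_j$ vanishes. Looking at the points $a_i$ as above, we see that it is the
complement of a proper analytic subset of $Y_j$. So it is non-empty and
connected, for $0\le j\le m$.

\emph{Step 4: smoothing.} For small $\eta\in\bC$ put
\[
 b_\eta=\beta_0F-\eta(1-z_1)^k,\qquad G=\frac{\beta_0F}{(1-z_1)^k}.
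\]
The function $G$ is holomorphic on $\Omega$, and the set of regular zeros of
$b_\eta$ in $\Omega$ is $R_\eta=\{G=\eta,\ dG\ne0\}$. Note that
$Y_j^\circ\subset R_0$. Around each $y\in R_0$ fix a coordinate polydisc in which
$G$ is one of the coordinates. For small $\eta$ it meets $R_\eta$ in a non-empty
connected set. Let $V_\eta(y)$ be the component of $R_\eta$ containing this set.
Then $\dist(y,V_\eta(y))\to0$ as $\eta\to0$.

Call $y,\tilde y\in R_0$ equivalent if $V_\eta(y)=V_\eta(\tilde y)$ for all small
$\eta\ne0$. Every point of $R_0$ in the polydisc around $y$ is equivalent to $y$.
So the classes are open in $R_0$, and each $Y_j^\circ$ lies in one class. In a
suitable coordinate polydisc centred at $a_j$ we have $G=u_1u_2$, with
$Y_{j-1}=\{u_1=0\}$ and $Y_j=\{u_2=0\}$. For small $\eta\ne0$, the set
$\{u_1u_2=\eta\}$ in this polydisc is connected and lies in $R_\eta$. As
$\eta\to0$ it accumulates at every point of both hyperplanes. Hence
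$Y_{j-1}^\circ$ and $Y_j^\circ$ lie in the same class, and so all the $Y_j^\circ$
do.

It remains to examine $b_\eta$ near $p$. We have
\[
 b_\eta=-\tau Fz_2+(1-z_1)^k\Big(\frac{F}{(1-z_1+\tau)^k}-\eta\Big),
 \qquad F(p)\ne0.
\]
Apply the implicit function theorem with parameter $\eta$. In a fixed
neighbourhood of $p$ and for all small $\eta$, the zeros of $b_\eta$ are regular
and form a graph $z_2=\varphi_\eta(z_1,z'')$ depending continuously on $\eta$.
The formula shows that $|\varphi_\eta|\le C|1-z_1|^k$ with $C$ independent of
$\eta$. So there is $x_0<1$, with $y(x_0)\in Y_0^\circ$, such that for all small
$\eta$ the path
\[
 (x,\varphi_\eta(x,0),0),\qquad x_0\le x<1,
\]
lies in $R_\eta$. Its initial point tends to $y(x_0)$ as $\eta\to0$, so the path
lies in $V_\eta(y(x_0))$ for small $\eta$.

Take $b=b_\eta$ and $V=V_\eta(y(x_0))$ with $\eta\ne0$ small. Property (i)
follows from \eqref{E:h} and $\|\beta_0F\|\le1+\tau$. The graph is transverse to
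$\partial\Omega$ at $p$, so a small neighbourhood of $p$ in the graph meets
$\Omega$ in a connected set. This set meets the path above, which gives (ii).
Finally, for small $\eta$ the manifold $V$ passes within $\ep/4$ of a chosen
point of each $Y_j^\circ$. With \eqref{E:h} this gives (iii).
\end{proof}

Next we show that a function can be controlled on $V$ by data located as close to
$p$ as we wish.

\begin{lemma}\label{L:data}
Let $Q,\ep,k,b,V$ be as in Proposition \ref{P:thin}, and let $n_0\in\bN$.
\begin{enumerate}
\item There is a compact connected set $Q^*\subset\Sigma$ of diameter at most
$\ep$, with $p\in Q^*$ and $b|_{Q^*}=0$, such that every $f\in A(\Omega)$
vanishing on $Q^*$ vanishes on $V$.
\item There are a finite set $N$ of integers larger than $n_0$, and points
$\lambda_n=(1-\frac1n,w_n)\in V$ with $|w_n|\le n^{1-k}$ for $n\in N$, with the
following property. If $f\in A(\Omega)$ vanishes at all these points, then each
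point of $Q$ is within $\ep$ of a point $z\in V$ with $|f(z)|\le\ep\|f\|_\infty$.
\item For each $n\in N$ there is a smooth $\bC^{d-1}$-valued function $\omega_n$
on an interval about $0$, with $\omega_n(\theta)=O(|\theta|^k)$, such that $b$
vanishes on the arc $\theta\mapsto\Xi(\theta,\omega_n(\theta))$. Every
$f\in A(\Omega)$ vanishing on a non-degenerate subarc vanishes at $\lambda_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $p$, the graph of $\varphi$ meets $\partial\Omega$ transversally in a smooth
manifold of dimension $2d-3$, which bounds $V$ on one side. Let $Q^*$ be a small
closed ball about $p$ in this manifold. Rad\'o's theorem gives (i).

For $v$ in the closed unit ball of $\bC^{d-2}$ (a single point if $d=2$),
consider the complex curve
\[
 c_v(\xi)=\big(\xi,\ \varphi(\xi,(1-\xi)^kv),\ (1-\xi)^kv\big)
 =(\xi,0,0)+O(|1-\xi|^k).
\]
It lies in the zero set of $b$. Let $\xi$ range over a small open square centred
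at $1$, independent of $v$. By the implicit function theorem, the set of such
$\xi$ with $c_v(\xi)\in\Omega$ is a domain of the form
\[
 O_v=\{\xi:\re\xi<x_v(\im\xi)\},
\]
where $x_v$ is smooth and $x_v(\theta)=1+O(\theta^2)$ uniformly in $v$. We have
$c_v(O_v)\subset V$, and all the $O_v$ contain a common disc
$O=\{|\xi-1+r|<r\}$. The union of the sets $c_v(O)$ contains a non-empty open
subset of $V$.

Let $(v_i)$ be a dense sequence of parameters. Partition $\bN$ into sets $S_i$
with $\sum_{n\in S_i}1/n=\infty$ for every $i$. For $n\in S_i$ put
$\lambda_n=c_{v_i}(1-1/n)$. There is $n_1>n_0$ such that for $n\ge n_1$ we have
$1-1/n\in O$ and $|w_n|\le n^{1-k}$. Suppose that $f\in H^\infty(\Omega)$
vanishes at $\lambda_n$ for all $n\ge n_1$. Then the zeros of $f\circ c_{v_i}$
violate the Blaschke condition in $O$, so $f\circ c_{v_i}=0$ on $O$ for every
$i$. By continuity $f$ vanishes on every $c_v(O)$, and hence on the connected
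manifold $V$.

Choose a finite set $V_0\subset V$ such that each point of $Q$ is within $\ep$ of
$V_0$. By Montel's theorem and the previous paragraph, there is $n_2\ge n_1$ such
that every $f$ in the unit ball of $H^\infty(\Omega)$ which vanishes at
$\lambda_{n_1},\dots,\lambda_{n_2}$ satisfies $|f|\le\ep$ on $V_0$. This proves
(ii) with $N=\{n_1,\dots,n_2\}$.

For $n\in N\cap S_i$, let $\omega_n(\theta)$ consist of the last $d-1$
coordinates of the boundary point $c_{v_i}(\xi)$, where $\im\xi=\theta$ and
$\re\xi=x_{v_i}(\theta)$. This point is $\Xi(\theta,\omega_n(\theta))$, and
$\omega_n(\theta)=O(|\theta|^k)$. Rad\'o's theorem for $f\circ c_{v_i}$ on
$O_{v_i}$ gives (iii).
\end{proof}

\section{Sets of uniqueness}\label{S:unique}

Let $\T^*=\T\setminus\{\emptyset\}$. For $t\in\T^*$, let $t^-$ be $t$ with its
last entry removed, and call $t$ a \emph{child} of $t^-$. Say that $D\subset\T$
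is \emph{closed} if $s\in D$ whenever infinitely many children of $s$ lie in $D$,
and write $\ol D$ for the smallest closed set containing $D$. This is the
topology of the Arhangel'ski\u\i--Franklin space \cite{AF}, whose descriptive
properties are studied in \cite{Uz}. We need only the following combinatorial
fact, for which we claim no novelty.

\begin{lemma}\label{L:tree}
There is a continuous map $T\mapsto D_T$ from trees to subsets of $\T^*$ such
that $T$ is well founded if and only if $\emptyset\in\ol{D_T}$.
\end{lemma}

\begin{proof}
Order sequences of equal length entrywise. Let $D_T$ consist of those $t$ for
which no $u\in T$ satisfies $u\le t$. This depends on the membership in $T$ of
only finitely many $u$, so the map is continuous.

Suppose that $x$ is an infinite branch of $T$, and let $H$ be the set of all $t$
which dominate the initial segment of $x$ of the same length. Every $s\in H$ has
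all but finitely many children in $H$. So $\T\setminus H$ is a closed set which
contains $D_T$ and omits $\emptyset$.

Conversely, suppose that $\emptyset\notin\ol{D_T}$. Each node outside $\ol{D_T}$
has a child outside $\ol{D_T}$, so there is an infinite sequence $y$ with no
initial segment in $D_T$. The nodes of $T$ dominated by initial segments of $y$
form an infinite, finitely branching tree. It has an infinite branch by K\"onig's
lemma.
\end{proof}

We now attach a hypersurface to each node. Fix a bijection
$\kappa:\T\to\{0,1,2,\dots\}$ with $\kappa(t^-)<\kappa(t)$, and put
$\ep_t=2^{-\kappa(t)}$. Let $Q_\emptyset$ be a compact connected neighbourhood of
$p$ in $\Sigma$. By Rad\'o's theorem it is a set of uniqueness for $A(\Omega)$.
Take the nodes $t\in\T^*$ in the order given by $\kappa$, and apply Proposition
\ref{P:thin} and Lemma \ref{L:data} with
\[
 Q=Q_{t^-},\qquad\ep=\ep_t,\qquad k=\kappa(t)+1.
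\]
Denote the resulting $b$, $V$, $Q^*$ and $N$ by $b_t$, $V_t$, $Q_t$ and $N_t$. We
take $n_0$ so large that $(1-1/n,0)\in\Omega$ for $n>n_0$ and that the sets $N_t$
are pairwise disjoint. Then $\lambda_n$ and $\omega_n$ are defined unambiguously
for $n\in\bigcup_tN_t$.

For $E\subset\T^*$ put $B_E=\prod_{t\in E}b_t$. On a given compact subset of
$\Omega$ we have $|1-b_t|<\ep_t$ for all but finitely many $t$. So the product
converges locally uniformly and is not identically zero. Moreover $B_E\in\M$ and
\[
 \|B_E\|\le\prod_{t\in\T^*}(1+\ep_t)\le e.
\]
In general $B_E$ is not continuous on $\ol\Omega$. The following lemma lets us
repair this.

\begin{lemma}\label{L:tails}
Let $Q\subset\partial\Omega$ be compact and let $\phi\in\A$ vanish on $Q$. Let
$E_j\subset\T^*$ be sets such that
\[
 \sup_{t\in E_j}\Big(\ep_t+\max_{\zeta\in Q_{t^-}}\dist(\zeta,Q)\Big)\to0.
\]
Then $\|\phi(1-B_{E_j})\|\to0$.
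\end{lemma}

\begin{proof}
Closed balls of $\M$ are closed under pointwise limits, so
$\|\phi(1-B_{E_j})\|$ is at most the supremum of the same quantity over the
finite subsets of $E_j$. We may therefore assume that each $E_j$ is finite. Let
$L\subset\ol\Omega\setminus Q$ be compact. For large $j$ and all $t\in E_j$ we
have $\dist(L,Q_{t^-})\ge\ep_t$, and hence $|1-b_t|_L<\ep_t$. Also
\[
 \sum_{t\in E_j}\ep_t\le2\sup_{t\in E_j}\ep_t\to0.
\]
Thus $|1-B_{E_j}|_L\to0$ by \eqref{E:prod}, and Lemma \ref{L:local} applies.
\end{proof}

For $D\subset\T^*$ put $N_D=\bigcup_{t\in D}N_t$.

\begin{theorem}\label{T:dichotomy}
Let $D\subset\T^*$.
\begin{enumerate}
\item If $\emptyset\in\ol D$, then $\{\lambda_n:n\in N_D\}$ is a set of
uniqueness for $A(\Omega)$.
\item If $\emptyset\notin\ol D$, then some non-zero $f\in\A$ vanishes at $p$ and
at all zeros in $\ol\Omega$ of the functions $b_t$, $t\in D$.
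\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $f\in A(\Omega)$ be non-zero, and put
\[
 D(f)=\{t\in\T^*:f(\lambda_n)=0\text{ for all }n\in N_t\}.
\]
It suffices to show that $D(f)$ is closed, for then it cannot contain $D$.
Suppose that infinitely many children $t$ of a node $s$ lie in $D(f)$. By Lemma
\ref{L:data}(ii), for each such $t$ every point of $Q_s$ is within $\ep_t$ of a
point where $|f|\le\ep_t\|f\|_\infty$. Since $f$ is continuous on $\ol\Omega$, it
vanishes on $Q_s$. As $f\ne0$, we get $s\ne\emptyset$. By Lemma \ref{L:data}(i),
$f$ vanishes on $V_s$, so $s\in D(f)$.

(ii) Replacing $D$ by $\ol D$, we may assume that $D$ is closed. For $j\ge0$ let
$f_j$ be the product of the $b_t$ with $t\in D$ and $\kappa(t^-)<j$. We show by
induction that $f_j\in\A$, starting from $f_0=1$.

Let $s$ be the node with $\kappa(s)=j$ and let $E$ be the set of its children in
$D$, so that $f_{j+1}=f_jB_E$. If $E$ is finite, then $f_{j+1}\in\A$. If $E$ is
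infinite, then $s\in D$ because $D$ is closed. In particular $s\ne\emptyset$ and
$\kappa(s^-)<j$, so $b_s$ is one of the factors of $f_j$. Hence
$|f_j|\le e|b_s|$ on $\ol\Omega$, and $f_j$ vanishes on $Q_s$. Let
$E_i=\{t\in E:\kappa(t)>i\}$. Lemma \ref{L:tails} with $Q=Q_s$ gives
\[
 \|f_jB_{E\setminus E_i}-f_{j+1}\|\le e\,\|f_j(1-B_{E_i})\|\to0
 \qquad(i\to\infty).
\]
Each $E\setminus E_i$ is finite, so again $f_{j+1}\in\A$.

Now put $f=(1-z_1)B_D$ and $D_j=\{t\in D:\kappa(t^-)\ge j\}$. For $j\ge1$ and
$t\in D_j$, the set $Q_{t^-}$ lies within $2^{-j}$ of $p$, and $\ep_t<2^{-j}$.
Lemma \ref{L:tails} with $Q=\{p\}$ gives
\[
 \|(1-z_1)f_j-f\|\le e\,\|(1-z_1)(1-B_{D_j})\|\to0.
\]
Thus $f$ is a non-zero element of $\A$ with $f(p)=0$. For $t\in D$ we have
$|f|\le2e|b_t|$ on $\Omega$, and hence on $\ol\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:domain}]
Use setting (B) for the first theorem and setting (A) for the second. Let
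$N_*=\bigcup_tN_t$, and put $k(n)=\kappa(t)+1$ for $n\in N_t$. Since each $N_t$
is finite, $k(n)\to\infty$ along $N_*$. For $n\notin N_*$ put
$\lambda_n=(1-1/n,0)$. In setting (A), finitely many of these points may lie
outside $\Omega$, and we replace those by arbitrary points of $\Omega$. Then
$\lambda_n\to p$, and $w_n=O(n^{-m})$ for every $m$.

To construct the arc, fix a smooth function $\chi$ supported in $(1,4)$ and equal
to $1$ on $[2,3]$. For fixed $n\in N_*$, the function
$\chi(\theta/\rho)\omega_n(\theta)$ has $C^{k(n)-1}$ norm $O(\rho)$ as
$\rho\to0$. Let $\theta_0>0$ be so small that $\Xi$ is defined for
$|\theta|,|z'|\le\theta_0$. Choose $\rho_n>0$ successively, so that this norm is
at most $2^{-n}\theta_0$, the interval $[\rho_n,4\rho_n]$ lies in $(0,\theta_0)$
and in the domain of $\omega_n$, and these intervals are disjoint and tend to
$0$. Then
\[
 \omega(\theta)=\sum_{n\in N_*}\chi(\theta/\rho_n)\,\omega_n(\theta)
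\]
converges in $C^m$ for every $m$. Put
\[
 \Gamma=\{\Xi(\theta,\omega(\theta)):|\theta|\le\theta_0\},\qquad
 J_n=\{\Xi(\theta,\omega_n(\theta)):2\rho_n\le\theta\le3\rho_n\}.
\]
The $J_n$ are disjoint subarcs of the embedded smooth arc $\Gamma$, and they
converge to $p$. For $D\subset\T^*$ let
\[
 K_D=\{p\}\cup\bigcup_{n\in N_D}J_n\in\K(\Gamma).
\]
The maps $D\mapsto N_D$ and $D\mapsto K_D$ are continuous.

Let $T$ be a tree and let $D=D_T$. If $T$ is well founded, then
$\{\lambda_n:n\in N_D\}$ is a set of uniqueness for $A(\Omega)$ by Lemma
\ref{L:tree} and Theorem \ref{T:dichotomy}(i). So is $K_D$, by Lemma
\ref{L:data}(iii). Suppose that $T$ is not well founded. For $n\in N_t$ the
function $b_t$ vanishes at $\lambda_n$ and on $J_n$, so Theorem
\ref{T:dichotomy}(ii) gives a non-zero function in $\A$ vanishing on both sets.
Since $\A\subset A(\Omega)$, we conclude that for either algebra the set of well
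founded trees is a continuous preimage of each of the two families.

Finally, the families are coanalytic. Indeed, for either algebra, the pairs
$(K,f)$ with $f\ne0$ and $f|_K=0$ form a Borel subset of the product of
$\K(\Gamma)$ with a separable Banach space. Its projection is the complement of
the family in (ii). The same argument applies to (i).
\end{proof}

By \cite[Corollary 5.13]{CD18}, an interpolating sequence for $\M_d$ which
converges to a boundary point forms, together with its limit, a zero set for
$\A_d$. The first level of our construction already shows how differently other
sequences of zeros of a multiplier can behave.

\begin{corollary}\label{C:bounded}
There are a sequence $\Lambda\subset\bB_d$ converging to $p$ and a compact set
$K\subset\Gamma$, each a set of uniqueness for $A(\bB_d)$, and a non-zero
$\phi\in\M_d$ which vanishes on $\Lambda$ and has unrestricted limit $0$ at every
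point of $K$.
\end{corollary}

\begin{proof}
Let $D$ be the set of children of $\emptyset$, so that $\emptyset\in\ol D$. Take
$\Lambda=\{\lambda_n:n\in N_D\}$, $K=K_D$ and $\phi=(1-z_1)B_D$. Then
$|\phi|\le e|1-z_1|$, and $|\phi|\le2e|b_t|$ for $t\in D$.
\end{proof}

\section{Description of the zero sets for $\A_d$}\label{S:zero}

In this section zero sets and the ideals $\I(X)$ refer to $\A_d$. For every
compact $X\subset\ol{\bB_d}$ we have
\begin{equation}\label{E:sandwich}
 X\subset X'\subset Z(\I(X)).
\end{equation}
The first inclusion is clear. For the second, let $\phi\in\I(X)$ satisfy
$\phi(\lambda)=3$. Polynomials converging to $\phi$ in norm show that the
neighbourhood $\{|\phi|>2\}$ of $\lambda$ is separated from $X$. In particular,
zero sets satisfy $X'=X$.

For the converse we follow the duality method of \cite{CD18}, and prove that a
suitable subspace of $\A_d^*$ is weak-$*$ closed. Fix a compact set $X$ with
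$X'=X$, and put $K=X\cap\bS_d$. Let $\W$ consist of the $\phi\in\M_d$ which vanish
on $X\cap\bB_d$ and are annihilated by the weak-$*$ continuous extension of every
$\A_d$-Henkin measure concentrated on $K$. Polynomial multiples of such measures
are of the same kind, and the polynomials are weak-$*$ dense in $\M_d$. Hence
$\W$ is a weak-$*$ closed ideal. Let $\W_\perp\subset\M_{d*}$ be its
preannihilator, and let $P$ be the projection onto $\F=(\W H^2_d)^\perp$.

If $U$ is separated from $X$, then any weak-$*$ cluster point of the separating
polynomials as $\ep\to0$ lies in $\W$. So each $\lambda\in\ol{\bB_d}\setminus X$
has a neighbourhood $U$ for which
\begin{equation}\label{E:psi}
 \text{some $\psi\in\W$ satisfies $|\psi|\ge1$ on $U\cap\bB_d$.}
\end{equation}
The use of the corona theorem in the next proof is modelled on the work of
Clou\^atre and Timko \cite{CT} on the support of an ideal.

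\begin{lemma}\label{L:compact}
If $T\in\mathfrak T$ and $\pi(T)$ vanishes on $K$, then $TP$ is compact.
\end{lemma}

\begin{proof}
Let $(y_n)$ be a weakly null sequence in $\F$. It suffices to show that
$Ty_n\to0$ along a subsequence. Since $\mathfrak T$ is separable, we may assume
that $\ip{Ry_n,y_n}$ converges for every $R\in\mathfrak T$. The limit is a
positive functional vanishing on the compact operators, so it equals
$\int\pi(R)\,d\mu$ for a positive measure $\mu$ on $\bS_d$. Thus
$\|Ty_n\|^2\to\int|\pi(T)|^2\,d\mu$, and we need only show that $\mu$ is
supported on $K$.

Let $\zeta\in\bS_d\setminus K$, put $u=1-\ip{z,\zeta}$, and take $\psi$ from
\eqref{E:psi} for the point $\zeta$. By Theorem \ref{T:tools}(iii),
$1=\psi g_1+ug_2$ for some $g_1,g_2\in\M_d$. Since $M_\psi^*$ vanishes on $\F$,
we have $\|y\|\le\|g_2\|\,\|M_u^*y\|$ for $y\in\F$. Applying this to
$M_q^*y_n\in\F$, for a polynomial $q$, gives
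\[
 \int|q|^2\,d\mu\le\|g_2\|^2\int|u|^2|q|^2\,d\mu.
\]
Take $q=(1+\ip{z,\zeta})^j$. If $\zeta$ were in the support of $\mu$, then the
measures $|q|^2\mu$, normalized to have mass one, would converge to the point
mass at $\zeta$ as $j\to\infty$. Since $u(\zeta)=0$, this contradicts the
inequality.
\end{proof}

\begin{theorem}\label{T:fixed}
If $X'=X$, then $X$ is a zero set for $\A_d$.
\end{theorem}

\begin{proof}
Using Theorem \ref{T:dual}, consider the subspace
\[
 \N=\W_\perp\oplus_1\TS(K)\subset\A_d^*.
\]
It contains every measure on $K$. Indeed, the Henkin and totally singular parts
of such a measure are mutually singular, so both are concentrated on $K$, and the
Henkin part lies in $\W_\perp$ by the definition of $\W$.

We claim that $\N$ is weak-$*$ closed. Since $\A_d$ is separable, the
Krein--Smulian theorem reduces this to limits of bounded sequences in $\N$. The
two components of such a sequence are bounded, so after passing to a subsequence
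we may treat them separately. A limit of a bounded sequence in $\TS(K)$ is given
by a measure on $K$, and so it lies in $\N$.

Let $(\Psi_n)$ be a bounded sequence in $\W_\perp$ which converges to $\Psi$
pointwise on $\A_d$. By Theorem \ref{T:tools}(ii), the weak-$*$ continuous map
$\phi+\W\mapsto PM_\phi P$ is isometric, so its preadjoint maps the trace class
onto $\W_\perp$. Hence
\[
 \Psi_n(\phi)=\tr(M_\phi S_n),
\]
where the operators $S_n=PS_nP$ are bounded in trace norm. Pass to a subsequence
along which $\tr(TS_n)$ converges for every $T\in\mathfrak T$. On the compact
operators the limit is given by a trace class operator $S=PSP$. So there is a
measure $\mu$ on $\bS_d$ with
\[
 \lim_n\tr(TS_n)=\tr(TS)+\int\pi(T)\,d\mu,\qquad T\in\mathfrak T.
\]
If $\pi(T)$ vanishes on $K$, then Lemma \ref{L:compact} gives
\[
 \tr(TS_n)=\tr(TPS_n)\to\tr(TPS)=\tr(TS).
\]
Hence $\mu$ is supported on $K$. The functional $\phi\mapsto\tr(M_\phi S)$ lies
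in $\W_\perp$, because $PM_\phi=0$ for $\phi\in\W$. Thus $\Psi\in\N$, and the
claim is proved.

By the Hahn--Banach theorem, $\N$ is the annihilator of a subspace of $\A_d$. A
point $\lambda$ is a common zero of this subspace exactly when evaluation at
$\lambda$ belongs to $\N$. This is the case for all $\lambda\in X$. If
$\lambda\in\bB_d\setminus X$, then evaluation at $\lambda$ lies in $\M_{d*}$, and
by \eqref{E:psi} it is not in $\W_\perp$. If $\lambda\in\bS_d\setminus X$, then
it lies in $\TS(\bS_d)\setminus\TS(K)$. In both cases it is not in $\N$, since
the sum in Theorem \ref{T:dual} is direct. So the set of common zeros is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zero}]
The equivalence in (i) follows from \eqref{E:sandwich} and Theorem
\ref{T:fixed}. We check that $X\mapsto X'$ is a Borel map on $\K(\ol{\bB_d})$.
For fixed $U$, $C$ and $\ep$, the existence of a separating polynomial is an open
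condition on $X$. So the sets $X$ from which $U$ is separated form a Borel
family. Fix a countable base of $\ol{\bB_d}$. A compact set $L$ misses $X'$ if
and only if it is covered by finitely many basic open sets which are separated
from $X$, and this is a Borel condition on $X$. The families
$\{Y:Y\cap L=\emptyset\}$ generate the Borel sets of $\K(\ol{\bB_d})$, so the map
is Borel. Its set of fixed points is then Borel, which completes (i).

By \eqref{E:sandwich} and transfinite induction, the compact sets $X^{(\alpha)}$
increase and stay inside $Z(\I(X))$. Each strict increase makes the set meet a
new basic open set, so $X^{(\alpha+1)}=X^{(\alpha)}$ for some countable $\alpha$.
By (i), $X^{(\alpha)}$ is then a zero set containing $X$, so it equals
$Z(\I(X))$. This proves (ii).

The closure of the union of a sequence of compact sets is a Borel function of the
sequence. So $X\mapsto X^{(\alpha)}$ is Borel for every countable $\alpha$, and
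\[
 \{K\in\K(\Gamma):K^{(\alpha)}=\ol{\bB_d}\}
\]
is a Borel family of sets of uniqueness. By Theorem \ref{T:main} it cannot
contain all the sets of uniqueness in $\K(\Gamma)$. This proves (iii).
\end{proof}

The zero sets built in Section \ref{S:unique} meet the open ball, so our results
do not decide the question of Rudin about zero sets contained in the sphere which
is discussed in \cite[Section 5]{CD18}. Also, the proof of Theorem \ref{T:fixed}
is specific to $\A_d$. It uses the distance formula and the corona theorem, and a
counterexample to the latter for $H^\infty(\bB_d)$ has recently been announced
\cite{PWY}.

\begin{question}
Define $X'$ using the supremum norm in place of the multiplier norm. Is every
compact set $X\subset\ol{\bB_d}$ with $X'=X$ a zero set for $A(\bB_d)$?
\end{question}

\end{document}
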